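\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Var}{\operatorname{Var}}

\title{Signature asymptotics, Brownian motion, and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size of the high-order terms of the signature reflects the geometry of a path. For a smooth curve, the leading term of the asymptotic expansion is the length, and the second term, the Hambly--Lyons limit, is determined by the curvature. For Brownian motion, Boedihardjo and Geng found the leading order as an upper limit. In this article we find the second term. In every dimension $d\ge2$ and for every reasonable tensor norm, the logarithm of the norm of the $n$-th iterated Stratonovich integral satisfies a central limit theorem on the scale $\sqrt n$, with strictly positive variance, and a law of the iterated logarithm. The main step is to show that the logarithm of the norm of the whole signature is additive in time up to a polylogarithmic error. As an application, the signature kernel of a rescaled Brownian path with itself is asymptotically log-normal.
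\end{abstract}

\section{Introduction}
\subsection{Previous work}

The \textbf{signature} of a path $\gamma:[s,t]\to V=\R^d$ of finite length is the sequence
\[
S(\gamma)=(1,S^1,S^2,\dots)\in T((V)):=\prod_{n\ge0}V^{\otimes n},\qquad
S^n=\int_{s<u_1<\dots<u_n<t}d\gamma_{u_1}\otimes\dots\otimes d\gamma_{u_n}.
\]
These tensors are the coefficients through which $\gamma$ acts on a controlled differential equation, and they determine $\gamma$ up to tree-like pieces \cite{HL}. They also serve as features for sequential data, often through their inner product, the signature kernel \cite{KO}. Both uses raise the question of how large $S^n$ is, and of what its size says about the path.

For regular curves, two terms of the answer are known. Hambly and Lyons \cite{HL} showed that $(n!\|S^n\|)^{1/n}$ tends to the length. For a sufficiently smooth unit-speed curve of length one and the Hilbert--Schmidt norm, they proved the finer result
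\[
n!\|S^n\|\longrightarrow c(\gamma)=\E\Big[\exp\Big(-\int_0^1\beta_u^2|\gamma''_u|^2\,du\Big)\Big]^{1/2},
\]
where $\beta$ is a Brownian bridge. Cass, Messadene and Turner \cite{CMT} explained this limit through Wasserstein distances between empirical measures and weakened its hypotheses. They read it as the expansion
\begin{equation}\label{eq:smooth}
(n!\|S^n\|)^{1/n}=1+\frac{\log c(\gamma)}{n}+o\Big(\frac1n\Big),
\end{equation}
and asked about the terms beyond the leading one in expansions of this kind. The leading term is now understood for all paths of finite length. After the work of Chang, Lyons and Ni \cite{CLN} and the planar results of Boedihardjo and Geng \cite{BG2}, Medwed \cite{Me} proved that it is the length of the tree-reduced path.

Much less is known for rough paths. The leading order for pure rough paths is studied in \cite{BGS,LiGao}. Let $S_{s,t}$ be the Stratonovich signature of Brownian motion on $[s,t]$, and write $(n/2)!=\Gamma(n/2+1)$. Boedihardjo and Geng \cite{BG} proved that almost surely
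\begin{equation}\label{eq:BG}
\limsup_{n\to\infty}\big((n/2)!\,\|S^n_{s,t}\|\big)^{2/n}=\kappa\,(t-s)
\end{equation}
for a deterministic constant $\kappa$, which depends on $d$ and on the norms. They asked whether the upper limit is a limit. We know of no earlier result on the next order. The limit theorems of Kifer \cite{Ki} concern a different regime, in which the level is fixed and time grows.

By Chen's identity, $S_{0,t}$ is a product of independent, identically distributed elements of an algebra. The theory of random matrix products \cite{FK,BQ} therefore suggests Gaussian fluctuations. That theory does not apply directly, because the algebra has infinite dimension, its elements have no positivity, and no spectral gap is known.

\subsection{Contributions}

We determine the second term in \eqref{eq:BG}, both in law and almost surely. Reasonable tensor norms (Definition \ref{def:norms}) include the Hilbert--Schmidt, projective and injective norms. We write $W_1$ for the $1$-Wasserstein distance between laws.

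\begin{mainthm}[Fluctuations of the Brownian signature]
Let $d\ge2$ and let the tensor norms be reasonable. There are constants $\kappa>0$ and $\sigma>0$, depending only on $d$ and the norms, with the following properties. Fix $t>0$ and define $Z_n$ by
\begin{equation}\label{eq:Z}
(n/2)!\,\|S^n_{0,t}\|=(\kappa t)^{n/2}\exp\big(\sqrt n\,Z_n\big).
\end{equation}
\begin{itemize}
\item[(i)] $Z_n\to N(0,\sigma^2)$ in distribution, with convergence of all moments. For every $\varepsilon>0$,
\[
W_1\big(Z_n,N(0,\sigma^2)\big)=O(n^{-1/14+\varepsilon}).
\]
\item[(ii)] The convergence in distribution holds under every probability measure $\mathbb Q\ll\Pp$.
\item[(iii)] Almost surely,
\[
\limsup_{n\to\infty}\frac{Z_n}{\sqrt{2\log\log n}}=\sigma,\qquad
\liminf_{n\to\infty}\frac{Z_n}{\sqrt{2\log\log n}}=-\sigma.
\]
\end{itemize}
\end{mainthm}

The Brownian counterpart of \eqref{eq:smooth} is thus
\begin{equation}\label{eq:expansion}
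\big((n/2)!\,\|S^n_{0,t}\|\big)^{2/n}=\kappa t+\frac{2\kappa t\,Z_n}{\sqrt n}+O\Big(\frac{\log\log n}{n}\Big)\qquad\text{almost surely}.
\end{equation}
In particular the upper limit in \eqref{eq:BG} is a limit on each fixed interval, and (iii) gives the exact rate of convergence. By (ii), the fluctuations are asymptotically independent of the path.

There are three obstacles. The first is cancellation: the norm of a product of two signatures can be far smaller than the product of their norms. In Section \ref{sec:add} we show that a short Brownian increment between the factors prevents this, whatever the factors are. The proof combines a partial trace identity with the Carbery--Wright inequality \cite{CW}. Inserting an element to prevent cancellation is a familiar device for matrices \cite{AMS}. Here the dimension is infinite, and we pay a loss that is polylogarithmic in the degree. The passage from almost additivity to a central limit theorem follows a classical pattern \cite{Is,LeG}.

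The second obstacle is the positivity of the variance, treated in Section \ref{sec:pos}. We couple Brownian motions of slightly different durations so that their signatures agree to high order on every short interval. Couplings give lower bounds on fluctuations in many models \cite{Ch}. Ours rests on the Fisher information of the heat kernel of a free nilpotent group, which also appears in \cite{BB}.

The third obstacle is that these arguments concern the sum of all levels. Section \ref{sec:level} transfers them to one prescribed level and completes the proof.

\section{The norm of the signature and almost additivity}\label{sec:add}

This section concerns the norm of the whole signature. We show that its logarithm is almost additive in time, and deduce the growth of its mean and variance.

\subsection{Notation and first estimates}

\begin{definition}[Reasonable tensor norms; \cite{CLN}]\label{def:norms}
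Norms on the spaces $V^{\otimes n}$, with the absolute value on $V^{\otimes0}=\R$, are \textbf{reasonable} if $\|\xi\otimes\eta\|\le\|\xi\|\|\eta\|$ for all tensors, the dual norms satisfy the same inequality, and permutations of the tensor factors are isometries.
\end{definition}

\begin{assumptions}[Standing assumptions]\leavevmode
\begin{itemize}
\item[(i)] $B$ is a standard Brownian motion in $V=\R^d$, with $d\ge2$. Its Stratonovich signature on $I=[s,t]$ is $S_I=S_{s,t}$.
\item[(ii)] The norms are reasonable, and the standard basis satisfies $\|\be_i\|\le1$. We put $c_*=\max_i\|\be_i^*\|\ge1$.
\item[(iii)] Constants $C$ may depend on $d$ and the norms, and $C_p$ may also depend on an exponent $p\ge2$. They may change from line to line.
\end{itemize}
\end{assumptions}

The normalisation in (ii) loses nothing, since multiplying the norm on $V^{\otimes n}$ by $c^n$ only multiplies $\kappa$ by $c^2$.

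For $a\in T((V))$, let $a^k$ be its term of level $k$ and let $\langle a,w\rangle=\be_w^*(a^{|w|})$ be the coefficient of a word $w$. Here $\be_w$ is the basis tensor of $w$, so $\|\be_w\|\le1$ and $\|\be_w^*\|\le c_*^{|w|}$. For $\lambda>0$ define the submultiplicative norms
\[
|a|_\lambda=\sum_{k\ge0}\lambda^k\|a^k\|,\qquad |a|=|a|_1 .
\]
We put
\[
Y(I)=\log|S_I|\ge0,\qquad Y(t)=Y([0,t]),\qquad U(t)=\log(t+16)\,\log\log(t+16).
\]
Signatures over non-overlapping intervals are independent. Chen's identity $S_{s,u}S_{u,t}=S_{s,t}$ makes $Y$ subadditive. By Brownian scaling, $(\lambda^kS^k_{0,t})_k$ has the law of $(S^k_{0,\lambda^2t})_k$.

The proof of \cite[Lemma 3.1]{BG} gives
\begin{equation}\label{eq:second}
\E\langle S_{0,t},w\rangle^2\le(2t)^{|w|}/|w|!.
\end{equation}
Since $\sum_kx^k/\sqrt{k!}\le\sqrt2e^{x^2}$, it follows that
\begin{equation}\label{eq:tail}
\E|S_{0,t}|_\lambda^2\le2e^{4d^2\lambda^2t},\qquad
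\Pp\big(\log|S_{0,t}|_\lambda>2d^2\lambda^2t+x\big)\le e^{-x}\quad(x\ge1).
\end{equation}

If $a^0=1$, let $D(a)=3+\log_2|a|_2$, which plays the role of a degree. The levels $k>\log_2|a|_2$ have norms less than $1$, and these norms sum to at most $2$. Hence
\begin{equation}\label{eq:degree}
\text{every maximiser $j$ of $\|a^j\|$ satisfies}\qquad j\le D(a),\qquad |a|\le D(a)\|a^j\|.
\end{equation}
By \eqref{eq:tail}, $\Pp\big(D(S_{0,t})>C(t+x)\big)\le e^{-x}$ for $x\ge1$.

\subsection{A lower bound for products of tensor series}

The first lemma is deterministic. It says that cancellation in a product can be removed by inserting words of logarithmic length.

\begin{lemma}[Partial trace inequality]\label{lem:trace}
Let $K\ge1$ and $a_0,\dots,a_K\in T((V))$. Let $n,\ell_1,\dots,\ell_K$ be positive integers with $\ell:=\sum_i\ell_i\le n$ and $d^{\ell_i}\ge3Kn$ for all $i$. Put
\[
M=\max\Big\{\prod_{i=0}^K\|a_i^{j_i}\|:\ j_0+\dots+j_K=n-\ell\Big\}.
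\]
Then there are words $w_i$ of lengths $\ell_i$ such that
\[
\big\|(a_0\be_{w_1}a_1\cdots\be_{w_K}a_K)^n\big\|\ge\tfrac12c_*^{-\ell}M.
\]
\end{lemma}

\begin{proof}
Let $j=(j_i)$ attain the maximum, and choose functionals $\phi_i$ of norm one with $\phi_i(a_i^{j_i})=\|a_i^{j_i}\|$. For a tuple $w=(w_1,\dots,w_K)$ of words of the given lengths, put
\[
\psi_w=\phi_0\otimes\be_{w_1}^*\otimes\phi_1\otimes\dots\otimes\be_{w_K}^*\otimes\phi_K,\qquad\text{so that}\qquad\|\psi_w\|\le c_*^\ell.
\]
Expanding the product,
\begin{equation}\label{eq:trace}
\sum_w\psi_w\big((a_0\be_{w_1}\cdots\be_{w_K}a_K)^n\big)=\sum_{j'}\Sigma(j'),\qquad
\Sigma(j')=\sum_w\psi_w\big(a_0^{j'_0}\otimes\be_{w_1}\otimes\dots\otimes\be_{w_K}\otimes a_K^{j'_K}\big),
\end{equation}
where $j'$ ranges over the tuples with sum $n-\ell$.

Fix $j'$. Let $P=\{p_1<\dots<p_\ell\}\subset\{1,\dots,n\}$ be the positions of the letters of $w$ in the functional, and let $P'=\{p'_1<\dots<p'_\ell\}$ be their positions in the tensor. Put $\phi=\bigotimes_i\phi_i$ and $\xi=\bigotimes_ia_i^{j'_i}$, so that $\|\phi\|\le1$ and $\|\xi\|\le M$. In coordinates, $\Sigma(j')$ is the sum of $\phi(x|_{P^c})\,\xi(x|_{(P')^c})$ over the $x\in\{1,\dots,d\}^n$ with $x_{p_s}=x_{p'_s}$ for all $s$.

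Draw an arrow from each $p_s$ to $p_s'$. This map is increasing, so its only cycles are fixed points. The remaining positions form disjoint chains, possibly of a single point. Each chain starts outside $P'$ and ends outside $P$, so the chains define a bijection from $(P')^c$ to $P^c$. Therefore
\[
\Sigma(j')=d^{f}\phi(\Pi\xi),
\]
where $f$ is the number of fixed points and $\Pi$ permutes the tensor factors.

Let $A\subset\{1,\dots,K\}$ be the set of $i$ for which $w_i$ occupies different positions in the functional and in the tensor. Then $f=\ell-\sum_{i\in A}\ell_i$. At most $n^{|A|}$ tuples $j'$ give the same $A$. Only $j'=j$ gives $A=\emptyset$, and $\Sigma(j)=d^\ell M$. So \eqref{eq:trace} is at least
\[
d^\ell M\Big(1-\sum_{A\ne\emptyset}\prod_{i\in A}nd^{-\ell_i}\Big)\ge d^\ell M\Big(2-\big(1+\tfrac1{3K}\big)^K\Big)\ge\tfrac12d^\ell M.
\]
As there are $d^\ell$ tuples $w$, one of them contributes at least $M/2$.
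\end{proof}

We next replace the inserted words by Brownian signatures. We use the Carbery--Wright inequality \cite[Theorem 8]{CW}: a non-zero polynomial $G$ of degree at most $q$ in independent Gaussian variables satisfies
\begin{equation}\label{eq:CW}
\Pp\big(|G|\le\epsilon\|G\|_{L^2}\big)\le Cq\,\epsilon^{1/q}
\end{equation}
with an absolute constant $C$. By approximation in $L^2$, this extends to the sum of the Wiener chaoses of order at most $q$.

\begin{lemma}[Small values of linear functionals]\label{lem:small}
There is a constant $C_0\ge1$ with the following property. Let $L\ge K\ge1$ be integers, let $0<\tau\le(C_0L)^{-6}$, and let $g_1,\dots,g_K$ be independent copies of $S_{0,\tau}$. Consider a finite sum
\[
F=\sum_vf_v\,g_v,\qquad g_v=\prod_{i=1}^K\langle g_i,v_i\rangle,
\]
over $K$-tuples $v$ of words, and write $|v|=\sum_i|v_i|$. Suppose that $|f_v|\le1$ for all $v$, and that $|f_v|\ge e^{-L}$ for some $v$ with $|v|\le L$. Then
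\[
\Pp\big(|F|\le\tau^{3L}\big)\le C_0L\,\tau^{1/12}.
\]
\end{lemma}

\begin{proof}
We take $C_0$ large throughout. Choose $w$ maximising $e^{-|w|}|f_w|$. The maximum is at least $e^{-2L}$, so
\begin{equation}\label{eq:dominant}
|w|\le2L,\qquad|f_w|\ge e^{-2L},\qquad|f_v|\le e^{|v|-|w|}|f_w|\quad\text{for all }v.
\end{equation}
Let $G$ be the part of $F$ with $|v|\le12L$. There are at most $(dK)^r$ tuples with $|v|=r$, so \eqref{eq:second} gives
\[
\|F-G\|_{L^2}\le\sum_{r>12L}\big(dK\sqrt{2\tau}\big)^r\le\tau^{4L}.
\]

We now bound $G$ from below. For a word $u=i_1\dots i_k$, let $J^u$ be the iterated It\^o integral on $[0,\tau]$, so that $\E(J^u)^2=\tau^k/k!$. With $H=\frac12\sum_i\be_i\otimes\be_i$, the signature solves $dS=S\,dB+SH\,dt$. It\^o's formula and induction on $k$ give
\[
\E[S_{0,\tau}J^u]=\int_{0<t_1<\dots<t_k<\tau}e^{t_1H}\be_{i_1}e^{(t_2-t_1)H}\cdots\be_{i_k}e^{(\tau-t_k)H}\,dt_1\cdots dt_k.
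\]
This series has non-negative coefficients, and its lowest term is $\be_u\tau^k/k!$. Replacing every $\be_i$ by the number $e$ shows that
\[
\sum_{u'}e^{|u'|-k}\,\E\big[\langle S_{0,\tau},u'\rangle J^u\big]=\frac{\tau^k}{k!}\exp(e^2d\tau/2).
\]
Let $J$ be the product of the It\^o integrals $J^{w_i}$ of the $K$ underlying Brownian motions. Then $\E[g_vJ]\ge0$, $\E[g_wJ]=\E J^2$, and
\[
\sum_{v\ne w}e^{|v|-|w|}\,\E[g_vJ]=\big(\exp(e^2dK\tau/2)-1\big)\E J^2\le\tfrac12\E J^2.
\]
By \eqref{eq:dominant}, $|\E[GJ]|\ge\frac12|f_w|\,\E J^2$. Hence
\[
\|G\|_{L^2}\ge\tfrac12|f_w|\,\|J\|_{L^2}\ge\tfrac12e^{-2L}\big(\tau/(2L)\big)^L\ge\tau^{2L}.
\]
Applying \eqref{eq:CW} with $q=12L$, and Chebyshev's inequality to $F-G$, we obtain
\[
\Pp(|F|\le\tau^{3L})\le\Pp\big(|G|\le2\tau^L\|G\|_{L^2}\big)+\Pp\big(|F-G|>\tau^{3L}\big)\le CL\tau^{1/12}+\tau^{2L}.\qedhere
\]
\end{proof}

\begin{proposition}[Gluing by Brownian increments]\label{prop:glue}
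Put $C_1=1+\log c_*$. Let $K\ge1$, let $a_0,\dots,a_K\in T((V))$ have finite norms $|a_i|$, and let $j_0,\dots,j_K$ be levels with $a_i^{j_i}\ne0$. Let $n\ge1$ and $L$ be integers such that
\[
\ell:=n-\sum_ij_i\ge K\lceil\log_2(3Kn)\rceil,\qquad L\ge C_1\ell+\sum_i\log\frac{|a_i|}{\|a_i^{j_i}\|}.
\]
If $0<\tau\le(C_0L)^{-6}$ and $g_1,\dots,g_K$ are independent copies of $S_{0,\tau}$, then
\[
\Pp\Big(\big\|(a_0g_1a_1\cdots g_Ka_K)^n\big\|\le\tau^{3L}\prod_i|a_i|\Big)\le C_0L\,\tau^{1/12}.
\]
\end{proposition}

\begin{proof}
Split $\ell$ into $K$ parts $\ell_i\ge\log_2(3Kn)$. Lemma \ref{lem:trace} gives words $w_i$ of total length $\ell\le L$ for which $(a_0\be_{w_1}\cdots\be_{w_K}a_K)^n$ has norm at least $e^{-L}\prod_i|a_i|$. Let $\psi$ be a functional of norm one that attains this norm, and put
\[
f_v=\psi\big((a_0\be_{v_1}\cdots\be_{v_K}a_K)^n\big)\Big/\prod_i|a_i|.
\]
Then $|f_v|\le1$, $f_v=0$ for $|v|>n$, and $f_w\ge e^{-L}$. Now apply Lemma \ref{lem:small}.
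\end{proof}

\subsection{Mean and variance of the logarithmic norm}

\begin{proposition}[Almost additivity]\label{prop:add}
Let $S$ and $S'$ be independent Brownian signatures of durations $s,s'\in[1,T]$. Let $a$ be deterministic, with $a^0=1$ and $D(a)\le T+3$. Then
\[
\Delta=\log|S|+\log|a|+\log|S'|-\log|SaS'|
\]
satisfies $\Delta\ge0$ and $\|\Delta\|_{L^p}\le C_pU(T)$.
\end{proposition}

\begin{proof}
Submultiplicativity gives $\Delta\ge0$. Fix $x\ge1$. Choose $R=C(T+x)\ge T+10$ so that a signature of duration at most $T$ has $D>R$ with probability at most $e^{-x}$. Put
\[
m=\lceil\log_2(30R)\rceil\le R,\qquad L=\lceil2C_1m+3\log R\rceil,\qquad\tau=(C_0Le^x)^{-12}.
\]
Write $S=a_0g_1$ and $S'=g_2a_2$, where $g_1$ and $g_2$ have duration $\tau$, and let $a_1=a$.

Condition on $a_0$ and $a_2$, and suppose that both have $D\le R$. Let $j_i$ maximise $\|a_i^{j_i}\|$, and put $n=j_0+j_1+j_2+2m\le5R$. By \eqref{eq:degree}, Proposition \ref{prop:glue} applies with $K=2$. It gives $|SaS'|\ge\tau^{3L}|a_0||a||a_2|$, except with probability $e^{-x}$.

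We also have $|S|\le|a_0||g_1|$ and $|S'|\le|g_2||a_2|$. Using \eqref{eq:tail} for $g_1$ and $g_2$,
\[
\Pp\big(\Delta>36L(x+\log(C_0L))+4d^2+2x\big)\le5e^{-x}.
\]
Since $L\le Cx\log(T+16)$, the threshold is at most $Cx^2U(T)$. Integration in $x$ gives the moment bounds.
\end{proof}

\begin{proposition}[Growth of the mean and variance]\label{prop:mv}
Let $\mu(t)=\E Y(t)$ and $v(t)=(\Var Y(t))^{1/2}$. There are constants $\kappa>0$ and $\nu\ge0$ such that, for $t\ge1$,
\begin{equation}\label{eq:mv}
0\le\mu(t)-\kappa t\le CU(t),\qquad|v(t)-\nu\sqrt t|\le CU(t),\qquad\|Y(t)-\kappa t\|_{L^p}\le C_p\sqrt t.
\end{equation}
If $[0,t]$ is divided into $K=2^k$ intervals $I_i$ of equal length $b\ge1$, then
\begin{equation}\label{eq:blocks}
\Big\|Y(t)-\mu(t)-\sum_{i=1}^K\big(Y(I_i)-\mu(b)\big)\Big\|_{L^p}\le C_p\sqrt K\,U(b).
\end{equation}
\end{proposition}

\begin{proof}
For $s,t\ge1$, Proposition \ref{prop:add} with $a=1$ gives
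\[
0\le\mu(s)+\mu(t)-\mu(s+t)\le CU(s+t),\qquad\big|v(s+t)-\sqrt{v(s)^2+v(t)^2}\big|\le CU(s+t).
\]
Take $s=t$ and iterate, using $U(2^kt)\le C(k+1)^2U(t)$. The limits
\[
\bar\mu(t)=\lim_k2^{-k}\mu(2^kt),\qquad\bar v(t)=\lim_k2^{-k/2}v(2^kt)
\]
exist for all $t>0$. For $t\ge1$ they satisfy $0\le\mu(t)-\bar\mu(t)\le CU(t)$ and $|v(t)-\bar v(t)|\le CU(t)$. The two inequalities above also show that $\bar\mu$ and $\bar v^2$ are additive. Being non-negative, they are linear. This proves the first two bounds in \eqref{eq:mv}.

Merging the intervals $I_i$ in pairs, $k$ times, gives
\[
Y(t)=\sum_{i=1}^KY(I_i)-\sum_{l=1}^k\sum_{i=1}^{2^{k-l}}\Delta_{l,i}.
\]
For each $l$ the variables $\Delta_{l,i}$ are independent, with $L^p$ norms at most $C_pU(2^lb)$. The Marcinkiewicz--Zygmund inequality bounds the left side of \eqref{eq:blocks} by $C_p\sum_l2^{(k-l)/2}U(2^lb)\le C_p\sqrt KU(b)$. Taking $b\in[1,2)$, and using that inequality once more with \eqref{eq:tail}, gives the last bound in \eqref{eq:mv}.

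To see that $\kappa>0$, we use the hyperbolic development as in \cite{BG}. Let $\rho$ be the algebra homomorphism with
\[
\rho(\be_1)=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\rho(\be_2)=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\rho(\be_i)=0\quad(i>2).
\]
The row vector $y_t=(1,0)\rho(S_{0,t})$ solves $dy=\sum_iy\rho(\be_i)\,dB^i+y\,dt$. Since $\sum_i\langle y,y\rho(\be_i)\rangle^2=|y|^4$ for the Euclidean norm, It\^o's formula gives $\E\log|y_t|=t$. But $|y_t|\le|S_{0,t}|_{2c_*}$, so $\mu(4c_*^2t)\ge t$ by scaling. Hence $\kappa\ge1/(4c_*^2)$.
\end{proof}

\section{Positivity of the variance}\label{sec:pos}

We now prove that $\nu>0$. If $\nu$ were zero, the norm of the signature would measure elapsed time up to a polylogarithmic error. We show that it would then also be stable under perturbations of high order, and that such perturbations can hide a much larger change of duration.

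\subsection{Coupling Brownian motions of different durations}

The signature $S_{0,t}$ truncated at level $j$ takes values in the free nilpotent group of step $j$. It is the diffusion generated by $\frac12\sum_i\nabla_i^2$, where $\nabla_i$ is the left-invariant vector field of $\be_i$ \cite[Chapter 13]{FV}. Its density $p_t$ with respect to Haar measure is smooth in $(t,x)$, strictly positive, and a Schwartz function of $x$. It satisfies
\[
p_t(x^{-1})=p_t(x),\qquad p_t(x)=t^{-Q/2}p_1(\delta_{1/\sqrt t}\,x),
\]
where $\delta_r$ are the dilations and $Q$ is the homogeneous dimension; see \cite[Chapter 1]{FS} and \cite[Chapter IV]{VSC}. We have $Q\le\sum_{k\le j}kd^k\le2jd^j$.

\begin{lemma}[Hiding a change of duration]\label{lem:couple}
Let $j,N\ge1$ and $h>0$, and put $\eta=1/(Q\sqrt N)$ and $\tilde h=(1+\eta)h$. There is a coupling of Brownian motions $B$ on $[0,Nh]$ and $\tilde B$ on $[0,N\tilde h]$ such that, with probability at least $1/2$, the signatures $S_{(i-1)h,ih}$ and $\tilde S_{(i-1)\tilde h,i\tilde h}$ agree up to level $j$ for all $i\le N$.
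\end{lemma}

\begin{proof}
We first recall the bound on the Fisher information (compare \cite{BB}). Let $\mathcal E$ be the vector field generating the dilations, which has divergence $Q$. The heat equation and scaling give $\sum_i\nabla_i^2p_t=-t^{-1}\operatorname{div}(p_t\mathcal E)$. Multiply by $-\log(1+p_t/\epsilon)$ and integrate by parts. With $\Phi(u)=\int_0^u\frac r{r+\epsilon}\,dr\le u$, we find
\[
\int\frac{|\nabla p_t|^2}{p_t+\epsilon}=-\frac1t\int\mathcal E\big(\Phi(p_t)\big)=\frac Qt\int\Phi(p_t)\le\frac Qt.
\]
Letting $\epsilon\to0$ gives $\int|\nabla p_t|^2/p_t\le Q/t$.

Next, differentiate $p_{s+u}(x)=\int p_s(y)p_u(x^{-1}y)\,dy$ in $s$ at $s=u=t/2$, and integrate by parts:
\[
\partial_tp_t(x)=-\frac12\int\big\langle\nabla p_{t/2}(y),\nabla p_{t/2}(x^{-1}y)\big\rangle\,dy.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{(\partial_tp_t(x))^2}{p_t(x)}\le\frac14\int\frac{|\nabla p_{t/2}(y)|^2}{p_{t/2}(y)}\,\frac{|\nabla p_{t/2}(x^{-1}y)|^2}{p_{t/2}(x^{-1}y)}\,dy.
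\]
Integration in $x$ gives $\int(\partial_tp_t)^2/p_t\le Q^2/t^2$. Thus $\|\partial_t\sqrt{p_t}\|_{L^2}\le Q/(2t)$, and
\[
\big\|\sqrt{p_{\tilde h}}-\sqrt{p_h}\big\|_{L^2}\le Q\eta/2.
\]
The square of this distance is subadditive over product measures, and the distance dominates total variation. So the $N$-fold products of $p_h$ and $p_{\tilde h}$ are within $\sqrt NQ\eta/2=1/2$ in total variation. Take a maximal coupling of these products, and sample the two paths from their conditional laws.
\end{proof}

\subsection{Excluding zero variance}

The next lemma uses the lower bound for a variance by independent conditional expectations, as in \cite{WA}.

\begin{lemma}[Uniform growth under zero variance]\label{lem:power}
Suppose that $\nu=0$. There is a constant $C_2>0$ such that, for all large integers $T$ and all $s\in[0,T]$,
\[
\Pp\big(Y(s)>\kappa s+C_2U(T)\big)\le CT^{-5}.
\]
\end{lemma}

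\begin{proof}
Let $T_1=T^6$, and let $I_i=[iT,iT+s]$ for $1\le i\le T^5-2$. Let $\xi_i$ be the conditional expectation of $Y(T_1)-\mu(T_1)$ given the increments of $B$ in $I_i$. The $\xi_i$ are independent and centred. By Bessel's inequality and \eqref{eq:mv},
\[
\sum_i\E\xi_i^2\le\Var Y(T_1)\le CU(T)^2.
\]
On the event $\{D(S_{I_i})\le T_1\}$, Proposition \ref{prop:add} with $a=S_{I_i}$ and \eqref{eq:mv} give
\[
\xi_i\ge\mu(iT)+Y(I_i)+\mu(T_1-iT-s)-\mu(T_1)-CU(T_1)\ge Y(I_i)-\kappa s-C'U(T).
\]
With $C_2=C'+1$, the probability in the statement is therefore at most
\[
\E\xi_i^2/U(T)^2+\Pp\big(D(S_{I_i})>T_1\big)
\]
for every $i$. The second term is exponentially small in $T$. Averaging over $i$ completes the proof.
\end{proof}

\begin{proposition}[Non-degeneracy]\label{prop:pos}
The constant $\nu$ is strictly positive.
\end{proposition}

\begin{proof}
Suppose that $\nu=0$. Let $T$ be a large perfect square, write $U=U(T)$, and apply Lemma \ref{lem:couple} with
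\[
h=T^{-1/2},\qquad N=T^{3/2},\qquad j=\lceil4C_2U/\log T\rceil+8.
\]
Then $j=O(\log\log T)$, so $Q\le(\log T)^C$. The two durations are $T$ and $(1+\eta)T$, where $\eta T=T^{1/4}/Q$. Let $g_i$ and $\tilde g_i$ be the signatures of the $i$-th pieces of $B$ and $\tilde B$, and put $\lambda=T^{1/4}$. Consider three events:
\begin{enumerate}
\item[A.] $g_i$ and $\tilde g_i$ agree up to level $j$ for all $i$;
\item[B.] $\sum_i(|g_i|_\lambda+|\tilde g_i|_\lambda)\le T^2$;
\item[C.] $Y(I)\le\kappa|I|+C_2U$ for all intervals $I\subset[0,T]$ with endpoints in $h\mathbb Z$.
\end{enumerate}
Event A has probability at least $1/2$. Since $\lambda^2h=1$, event B fails with probability $O(T^{-1/2})$, by \eqref{eq:tail} and Markov's inequality. Event C involves $O(T^3)$ intervals, so it fails with probability $O(T^{-2})$ by Lemma \ref{lem:power}. All three events thus hold with probability at least $1/4$.

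When they do, the differences $r_i=\tilde g_i-g_i$ satisfy
\[
\sum_i|r_i|\le\lambda^{-j}T^2\le e^{-C_2U}.
\]
Expand $\tilde S_{0,(1+\eta)T}=\prod_i(g_i+r_i)$. A term with $k$ factors $r_i$ also contains $k+1$ signatures of $B$, over possibly trivial intervals of total length at most $T$. By event C,
\[
|\tilde S_{0,(1+\eta)T}|\le e^{\kappa T+C_2U}\prod_i\big(1+e^{C_2U}|r_i|\big)\le e^{\kappa T+C_2U+1}.
\]
Hence $Y((1+\eta)T)\le\kappa T+C_2U+1$ with probability at least $1/4$. By \eqref{eq:mv}, however, this variable has mean at least $\kappa T+\kappa T^{1/4}/Q$ and standard deviation $O(U)$. For large $T$ this contradicts Chebyshev's inequality.
\end{proof}

\section{Signature projections and Gaussian fluctuations}\label{sec:level}

It remains to draw the limit theorems from the preceding sections. There are three steps.
\begin{enumerate}
\item Section \ref{sub:full} proves them for the norm of the whole signature.
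\item Section \ref{sub:one} shows that one prescribed level carries almost all of this norm, on the logarithmic scale.
\item Section \ref{sub:main} combines the two and gives an application.
\end{enumerate}

\subsection{Limit theorems for the whole signature}\label{sub:full}

For $\theta\ge0$, define
\[
X(\theta)=e^{-\theta}\big(\log|S_{0,1}|_{e^\theta}-\mu(e^{2\theta})\big).
\]
This process is continuous. By scaling, $X(\theta)$ has the law of $(Y(t)-\mu(t))/\sqrt t$ with $t=e^{2\theta}$. So it is centred, bounded in every $L^p$, and has standard deviation $\nu+O(e^{-\theta/2})$.

For $K$ a power of two, let $X_1,\dots,X_K$ be the independent copies of the process $X$ obtained by rescaling the increments of $B$ on the intervals $[(i-1)/K,i/K]$. Then \eqref{eq:blocks} implies
\begin{equation}\label{eq:self}
\Big\|X\big(\vartheta+\tfrac12\log K\big)-\frac1{\sqrt K}\sum_{i=1}^KX_i(\vartheta)\Big\|_{L^p}\le C_pe^{-\vartheta/2}\qquad(\vartheta\ge0).
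\end{equation}
We put $\theta_n=\frac12\log(n/(2\kappa))$.

\begin{proposition}[Fluctuations of the whole signature]\label{prop:X}\leavevmode
\begin{itemize}
\item[(i)] $W_1\big(X(\theta),N(0,\nu^2)\big)\le Ce^{-\theta/4}$.
\item[(ii)] $X(\theta)\to N(0,\nu^2)$ in distribution as $\theta\to\infty$, under every probability measure $\mathbb Q\ll\Pp$.
\item[(iii)] Almost surely, $\limsup_n\pm X(\theta_n)/\sqrt{2\log\theta_n}=\nu$ for both signs.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Use \eqref{eq:self} with $e^\theta/2<K\le e^\theta$, so that $\vartheta\ge\theta/2$. For $K$ independent copies of a centred variable $\zeta$ of variance one, the normalised sum is within $\E|\zeta|^3/\sqrt K$ of $N(0,1)$ in $W_1$ \cite{Go}. Since $\nu>0$, the claim follows.

(ii) Let $f$ be a deterministic $V$-valued step function with compact support. Each $X_i(\vartheta)$ is unchanged when $B$ is replaced by $-B$, so it is uncorrelated with every Wiener integral. Split $\int f\cdot dB$ over the $K$ intervals and $[1,\infty)$. Lyapunov's theorem then shows that $(X(\theta),\int f\cdot dB)$ converges to a pair of independent Gaussian variables. Therefore
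\[
\E\big[\chi e^{iuX(\theta)}\big]\to\E[\chi]\,e^{-u^2\nu^2/2}
\]
for $\chi=\exp(i\int f\cdot dB)$. These variables span a dense subspace of the integrable functions of $B$, so the limit holds for every integrable $\chi$. Take $\chi=d\mathbb Q/d\Pp$.

(iii) We treat $X$; the proof for $-X$ is the same. First we claim that
\begin{equation}\label{eq:holder}
\|X(\theta+\delta)-X(\theta)\|_{L^p}\le C_p\delta^{1/3}\qquad(0<\delta\le1).
\end{equation}
The function $\vartheta\mapsto\log|S_{0,1}|_{e^\vartheta}$ is non-negative, increasing and convex. Its increment on $[\vartheta,\vartheta+\delta]$ is thus at most $\delta\log|S_{0,1}|_{e^{\vartheta+1}}$. By \eqref{eq:tail},
\[
\|X(\vartheta+\delta)-X(\vartheta)\|_{L^p}\le C_p\delta e^\vartheta.
\]
This proves \eqref{eq:holder} when $e^\theta\le\delta^{-2/3}$. Otherwise, use \eqref{eq:self} at $\vartheta$ and $\vartheta+\delta$, with $K$ chosen so that $e^\vartheta\in[\delta^{-2/3},2\delta^{-2/3}]$, and apply the Marcinkiewicz--Zygmund inequality.

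\emph{Upper bound.} Fix $\eta\in(0,1)$ and divide each interval $[k,k+1]$ into $\lceil k^\eta\rceil$ equal cells. By \eqref{eq:holder} and Kolmogorov's criterion, the oscillation of $X$ on a cell has $L^p$ norm at most $C_pk^{-\eta/3}$ for $p>3$. Taking $p$ large, the Borel--Cantelli lemma shows that all these oscillations are eventually at most $1$. By (i), at each endpoint $\theta$ of a cell,
\[
\Pp\big(X(\theta)>\nu\sqrt{2(1+2\eta)\log k}\big)\le k^{-1-2\eta}+Ce^{-k/8}.
\]
These probabilities are summable over all endpoints. Letting $\eta\to0$ gives $\limsup_\theta X(\theta)/\sqrt{2\log\theta}\le\nu$. For large $k$ every cell contains some $\theta_n$, so the upper limits along $\theta$ and along $\theta_n$ coincide.

\emph{Decay of correlations.} By (ii) and uniform integrability, $X(\theta)\to0$ weakly in $L^2$. Fix $\vartheta_0\ge0$ and let $\theta'\ge\theta\ge\vartheta_0$. Using \eqref{eq:self} with the same $K$ for $\theta$ and $\theta'$, we find $\vartheta\in[\vartheta_0,\vartheta_0+1]$ such that
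\[
\E[X(\theta)X(\theta')]=\E[X(\vartheta)X(\vartheta+\theta'-\theta)]+O(e^{-\vartheta_0/2}).
\]
The family $\{X(\vartheta):\vartheta_0\le\vartheta\le\vartheta_0+1\}$ is compact in $L^2$ by \eqref{eq:holder}. So the first term on the right tends to zero uniformly as $\theta'-\theta\to\infty$. It follows that there is $R\ge1$ such that $X(\theta)$ and $X(\theta')$ have correlation at most $\eta$ whenever $\theta\ge R$ and $\theta'\ge\theta+R$.

\emph{Lower bound.} Let $k$ be large, and consider the vector $\mathbf X=(X(k+lR))_{0\le l\le k/R}$. Apply \eqref{eq:self} to all its coordinates with one $K\in(e^k/2,e^k]$. Each coordinate is then within $Ce^{-k/4}$, in $L^1$, of the corresponding coordinate of a normalised sum of $K$ independent, identically distributed vectors.

Let $\Gamma$ be the centred Gaussian vector with the covariance of this sum. Its variances tend uniformly to $\nu^2$, and its correlations are at most $\eta$. Put $u=(1-\eta)\nu\sqrt{2\log k}$. By Slepian's inequality, comparing with a Gaussian vector whose correlations all equal $\eta$,
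\[
\Pp\big(\max_l\Gamma_l\le u+1\big)\to0.
\]
Choose a smooth function $\varphi$ with $\mathbf 1_{(-\infty,0]}\le\varphi\le\mathbf 1_{(-\infty,1]}$. The partial derivatives of $x\mapsto\prod_l\varphi(x_l-u)$ of order at most three are bounded uniformly in $k$. Lindeberg's replacement method gives
\[
\Pp\big(\max_l\mathbf X_l\le u\big)\le\Pp\big(\max_l\Gamma_l\le u+1\big)+Cke^{-k/4}+Ck^3K^{-1/2}\to0.
\]
So, almost surely, $\max_{k\le\theta\le2k}X(\theta)>(1-\eta)\nu\sqrt{2\log k}$ for infinitely many $k$. Let $\eta\to0$.
\end{proof}

\subsection{Lower bound on a single level}\label{sub:one}

Trivially $\log\|S^n_{0,t}\|\le Y(t)$. We prove that this is nearly an equality at the time $t_n=n/(2\kappa)$. The idea is to cut $[0,t_n]$ into blocks, to choose a nearly maximal level in each block so that the levels add up to almost $n$, and then to glue.

\begin{proposition}[One level carries the norm]\label{prop:level}
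For every $p\ge2$ and $\varepsilon>0$,
\[
\big\|Y(t_n)-\log\|S^n_{0,t_n}\|\big\|_{L^p}=O(n^{3/7+\varepsilon}).
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound with $4\varepsilon$ in place of $\varepsilon$, for $\varepsilon<1/100$ and $n$ large. Put $q=4p$, $K=\lfloor n^{3/7}\rfloor$ and $\tau=n^{-12(q+1)}$. Divide $[0,t_n]$ into blocks $I_0,\dots,I_K$ of equal length $b$, separated by $K$ gaps of length $\tau$. Then $b$ is of order $n^{4/7}$, and $2\kappa(K+1)b=n+O(1)$.

\emph{Locating the large levels.} For $|\theta|\le1$, let
\[
M_i(\theta)=\max_k\big(\theta k+\log\|S^k_{I_i}\|\big),
\]
and let $N_i(\theta)$ be the least maximiser. The function $M_i$ is convex, and $N_i(\theta)$ is a subgradient at $\theta$. In particular $N_i$ is non-decreasing. By scaling, \eqref{eq:degree} and \eqref{eq:mv}, for every $r\ge2$,
\[
|\E M_i(\theta)-\kappa e^{2\theta}b|\le CU(b),\qquad\|M_i(\theta)-\kappa e^{2\theta}b\|_{L^r}\le C_r\sqrt b.
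\]
For $|\theta|\le\frac12$ and $0<\delta\le\frac12$, convexity gives
\[
\frac{M_i(\theta)-M_i(\theta-\delta)}\delta\le N_i(\theta)\le\frac{M_i(\theta+\delta)-M_i(\theta)}\delta.
\]
Taking $\delta=b^{-1/2}$ for the mean and $\delta=b^{-1/4}$ for the moments, we obtain
\begin{equation}\label{eq:N}
|\E N_i(\theta)-2\kappa e^{2\theta}b|\le C\sqrt b\,U(b),\qquad\|N_i(\theta)-2\kappa e^{2\theta}b\|_{L^r}\le C_rb^{3/4}.
\end{equation}
The blocks are independent, so
\begin{equation}\label{eq:sumN}
\Big\|\sum_iN_i(\theta)-e^{2\theta}n\Big\|_{L^r}\le C_r\big(K\sqrt b\,U(b)+\sqrt K\,b^{3/4}\big)\le C_rn^{5/7}U(n).
\end{equation}

Now fix $\theta=n^{-2/7+\varepsilon}$, and write $G_i=N_i(\theta)-N_i(-\theta)$. Apply Markov's inequality to \eqref{eq:N} and \eqref{eq:sumN} with $r$ large, and use \eqref{eq:tail}. With probability $1-O(n^{-q})$,
\begin{gather*}
\sum_iN_i(-\theta)\le n-n\theta,\qquad\sum_iN_i(\theta)\ge n,\qquad\sum_iG_i\le6n\theta,\\
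\max_iG_i\le n^{3/7+\varepsilon},\qquad\max_iD(S_{I_i})\le n.
\end{gather*}
Condition on the increments in the blocks, and suppose that these inequalities hold.

\emph{Choosing the levels.} Let $\ell_0=K\lceil\log_2(3Kn)\rceil$, which is less than $n\theta$. Start with $j_i=N_i(-\theta)$ for all $i$, and raise the $j_i$ to $N_i(\theta)$ one at a time. Stop at the last stage at which $\sum_ij_i\le n-\ell_0$. Then $\ell=n-\sum_ij_i$ satisfies
\[
\ell_0\le\ell\le\ell_0+n^{3/7+\varepsilon}.
\]
Since $j_i$ is a maximiser for $\theta$ or $-\theta$,
\[
M_i(0)-\log\|S^{j_i}_{I_i}\|\le\theta|j_i-N_i(0)|\le\theta G_i.
\]
Together with \eqref{eq:degree}, this gives
\[
\sum_i\log\frac{|S_{I_i}|}{\|S^{j_i}_{I_i}\|}\le(K+1)\log n+6n\theta^2=O(n^{3/7+2\varepsilon}).
\]

\emph{Gluing.} The signatures of the gaps are independent of the blocks. Proposition \ref{prop:glue} therefore applies with $a_i=S_{I_i}$ and $L=\lceil n^{3/7+3\varepsilon}\rceil$. We conclude that, with probability $1-O(n^{-q})$,
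\[
\log\|S^n_{0,t_n}\|\ge\sum_iY(I_i)-36(q+1)L\log n.
\]
By subadditivity, $Y(t_n)-\sum_iY(I_i)$ is at most the sum of $Y$ over the gaps. That sum has $L^p$ norm at most $C_pK$.

It remains to treat the exceptional event. Let $\beta$ be the first coordinate of $B_{t_n}$. The coefficient of the word $1\dots1$ in $S^n_{0,t_n}$ is $\beta^n/n!$, so
\[
0\le Y(t_n)-\log\|S^n_{0,t_n}\|\le Y(t_n)+\log(n!\,c_*^n)+n\big|\log|\beta|\big|.
\]
The right side has $L^{2p}$ norm $O(n\log n)$. By H\"older's inequality, the exceptional event contributes $O(n^{1-q/(2p)}\log n)=o(1)$ to the $L^p$ norm.
\end{proof}

\subsection{The second term in the expansion}\label{sub:main}

\begin{theorem}[Fluctuations of the Brownian signature]\label{thm:main}
Let $\kappa$ and $\nu$ be as in Proposition \ref{prop:mv}, and put $\sigma=\nu/\sqrt{2\kappa}$. Then $\kappa>0$ and $\sigma>0$. For every $t>0$, the variables $Z_n$ defined by \eqref{eq:Z} have the following properties.
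\begin{itemize}
\item[(i)] $Z_n\to N(0,\sigma^2)$ in distribution, with convergence of all moments. For every $\varepsilon>0$, the distance in $W_1$ is $O(n^{-1/14+\varepsilon})$.
\item[(ii)] The convergence in distribution holds under every probability measure $\mathbb Q\ll\Pp$.
\item[(iii)] Almost surely, $\limsup_n\pm Z_n/\sqrt{2\log\log n}=\sigma$ for both signs.
\end{itemize}
\end{theorem}

\begin{proof}
The positivity of the constants is contained in Propositions \ref{prop:mv} and \ref{prop:pos}. By scaling we may take $t=1$. Since $e^{2\theta_n}=t_n$ and $\kappa t_n=n/2$, Stirling's formula gives
\[
\sqrt n\,Z_n=\log\big(e^{n\theta_n}\|S^n_{0,1}\|\big)-\kappa t_n+O(\log n).
\]
The pair $\big(e^{n\theta_n}\|S^n_{0,1}\|,\ |S_{0,1}|_{e^{\theta_n}}\big)$ has the law of $\big(\|S^n_{0,t_n}\|,\ |S_{0,t_n}|\big)$. Proposition \ref{prop:level} and \eqref{eq:mv} now show that, for every $p\ge2$ and $\varepsilon>0$,
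\begin{equation}\label{eq:final}
\Big\|Z_n-\frac{X(\theta_n)}{\sqrt{2\kappa}}\Big\|_{L^p}=O(n^{-1/14+\varepsilon}).
\end{equation}
Parts (i) and (ii) follow from \eqref{eq:final}, Proposition \ref{prop:X}, and the boundedness of $X$ in every $L^p$. Taking $p$ large, the Borel--Cantelli lemma shows that the difference in \eqref{eq:final} tends to zero almost surely. As $\log\theta_n\sim\log\log n$, part (iii) follows from Proposition \ref{prop:X}(iii).
\end{proof}

\begin{example}[The signature kernel of a Brownian path]
Take the Hilbert--Schmidt norms. The signature kernel of the rescaled path $\lambda B|_{[0,t]}$ with itself is
\[
k_\lambda=\sum_{n\ge0}\lambda^{2n}\|S^n_{0,t}\|^2.
\]
It has the law of $\sum_n\|a^n\|^2$ with $a=S_{0,\lambda^2t}$. By \eqref{eq:degree}, this sum lies between $|a|^2/D(a)^2$ and $|a|^2$. Propositions \ref{prop:mv} and \ref{prop:X} therefore give
\[
\frac{\log k_\lambda-2\kappa t\lambda^2}{\lambda}\longrightarrow N(0,8\kappa\sigma^2t)\qquad\text{in distribution as }\lambda\to\infty.
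\]
\end{example}

\begin{remark}[Comparison with the smooth expansion]
In \eqref{eq:smooth} the second term has order $1/n$ and records the curvature. In \eqref{eq:expansion} it has order $1/\sqrt n$, and its coefficient oscillates without bound. By Theorem \ref{thm:main}(iii), no deterministic normalisation makes $\|S^n_{0,t}\|$ converge almost surely to a finite positive limit, because such a normalisation would make $Z_n$ concentrate, contrary to (i). So Brownian motion has no Hambly--Lyons limit.

We have not found closed formulas for $\kappa$ and $\sigma$, although \eqref{eq:mv} determines both from finite times with explicit rates. The exponent $1/14$ comes from Proposition \ref{prop:level}, and we do not expect it to be optimal. The proof uses the independence of increments, so the corresponding question for fractional Brownian motion needs further ideas.
\end{remark}

\begin{thebibliography}{99}
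\bibitem{AMS} H. Abels, G. Margulis and G. Soifer, Semigroups containing proximal linear maps, \emph{Israel J. Math.} 91 (1995), 1--30.
\bibitem{BB} F. Baudoin and M. Bonnefont, Reverse Poincar\'e inequalities, isoperimetry, and Riesz transforms in Carnot groups, \emph{Nonlinear Anal.} 131 (2016), 48--59.
\bibitem{BQ} Y. Benoist and J.-F. Quint, Central limit theorem for linear groups, \emph{Ann. Probab.} 44 (2016), 1308--1340.
\bibitem{BG} H. Boedihardjo and X. Geng, Tail asymptotics of the Brownian signature, \emph{Trans. Amer. Math. Soc.} 372 (2019), 585--614.
\bibitem{BG2} H. Boedihardjo and X. Geng, $\mathrm{SL}_2(\R)$-developments and signature asymptotics for planar paths with bounded variation, \emph{Rev. Mat. Iberoam.} 39 (2023), 1973--2006.
\bibitem{BGS} H. Boedihardjo, X. Geng and N. Souris, Path developments and tail asymptotics of signature for pure rough paths, \emph{Adv. Math.} 364 (2020), 107043.
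\bibitem{CW} A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.
\bibitem{CMT} T. Cass, R. Messadene and W. F. Turner, Signature asymptotics, empirical processes, and optimal transport, arXiv:2107.11203.
\bibitem{CLN} J. Chang, T. Lyons and H. Ni, Super-multiplicativity and a lower bound for the decay of the signature of a path of finite length, \emph{C. R. Math.} 356 (2018), 720--724.
\bibitem{Ch} S. Chatterjee, A general method for lower bounds on fluctuations of random variables, \emph{Ann. Probab.} 47 (2019), 2140--2171.
\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy Spaces on Homogeneous Groups}, Princeton University Press, 1982.
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{FK} H. Furstenberg and H. Kesten, Products of random matrices, \emph{Ann. Math. Statist.} 31 (1960), 457--469.
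\bibitem{Go} L. Goldstein, Bounds on the constant in the mean central limit theorem, \emph{Ann. Probab.} 38 (2010), 1672--1689.
\bibitem{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \emph{Ann. of Math.} 171 (2010), 109--167.
\bibitem{Is} H. Ishitani, A central limit theorem for the subadditive process and its application to products of random matrices, \emph{Publ. Res. Inst. Math. Sci.} 12 (1977), 565--575.
\bibitem{Ki} Y. Kifer, Almost sure approximations and laws of iterated logarithm for signatures, arXiv:2310.02665.
\bibitem{KO} F. Kir\'aly and H. Oberhauser, Kernels for sequentially ordered data, \emph{J. Mach. Learn. Res.} 20 (2019), no. 31.
\bibitem{LeG} J.-F. Le Gall, Propri\'et\'es d'intersection des marches al\'eatoires I, \emph{Comm. Math. Phys.} 104 (1986), 471--507.
\bibitem{LiGao} N. Li and X. Gao, Exact signature tail asymptotics for pure rough paths, arXiv:2606.30055.
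\bibitem{Me} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030.
\bibitem{VSC} N. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.
\bibitem{WA} J. Wehr and M. Aizenman, Fluctuations of extensive functions of quenched random couplings, \emph{J. Stat. Phys.} 60 (1990), 287--306.
\end{thebibliography}

\end{document}
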